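\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{note}{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{A direct proof of the McShane identity for quasifuchsian representations of nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Huang's McShane identity for quasifuchsian representations of nonorientable cusped surfaces. The series telescopes along the limit curve, and no Fuchsian identity is assumed.
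\end{abstract}

\section{Introduction}

The lengths of closed geodesics on a hyperbolic surface vary as the surface is deformed, and become complex when its holonomy is deformed into $\mathrm{PSL}(2,\C)$. McShane \cite{mcshane} found a series in these lengths which has the same sum on every orientable cusped surface. The sum persists for quasifuchsian representations, as was shown by Bowditch \cite{bowditch} for the punctured torus and by Akiyoshi--Miyachi--Sakuma \cite{ams} in general.\medskip

On nonorientable surfaces a second kind of summand appears. Let $N$ be a complete finite-area hyperbolic surface with a chosen cusp $p$. We write $\mathcal{S}(N)$ for the set of embedded open subsurfaces with geodesic borders which contain $p$ and are of one of two types:
\begin{itemize}
\item
pairs of pants, labelled by their two borders $\{\alpha,\beta\}$ other than $p$, for which the intersection number is $\alpha\cdot\beta=0$;
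\item
$1$-holed M\"obius bands (the hole being $p$), labelled by the two $1$-sided simple closed geodesics $\{\alpha,\beta\}$ inside them, for which $\alpha\cdot\beta=1$.
\end{itemize}

\begin{note}\label{note:conventions}
Our conventions are those of \cite{huang}. A border may be another cusp, of length $0$, or a $1$-sided geodesic traversed twice. The two borders of a pair of pants may be the same geodesic.
\end{note}

\begin{thm*}[Norbury's identity, cusped form \cite{norbury,huang}]
The hyperbolic lengths on a nonorientable cusped surface $N$ satisfy
\[
\sum_{\{\alpha,\beta\}\in\mathcal{S}(N)}
\left(e^{\frac12(\ell_\alpha+\ell_\beta)}+(-1)^{\alpha\cdot\beta}\right)^{-1}=\frac12 .
\]
\end{thm*}

Quasifuchsian versions were first obtained from trace relations on small surfaces, such as the punctured Klein bottle \cite{norbury} and the thrice-punctured projective plane \cite{huangnorbury}.

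\subsection{Main results}

The general case is the main theorem of Huang's paper \cite{huang}, and our purpose is to prove it directly.

\begin{thm}[Huang's quasifuchsian identity]\label{thm:main}
Let $N$ be a nonorientable cusped hyperbolic surface and let $\rho:\pi_1(N)\to\mathrm{PSL}(2,\C)$ be quasifuchsian. Then
\[
\sum_{\{\alpha,\beta\}\in\mathcal{S}(N)}
\left(e^{\frac12(\ell_\alpha(\rho)+\ell_\beta(\rho))}+(-1)^{\alpha\cdot\beta}\right)^{-1}=\frac12 ,
\]
where $\ell_\gamma(\rho)$ denotes complex length (\S\ref{sec:lengths}). The series converges absolutely.
\end{thm}

The proof in \cite{huang} starts from Norbury's identity for bordered surfaces and degenerates the borders to cusps by means of uniform estimates. It then identifies quasifuchsian space with the Teichm\"uller space of the orientable double cover, shows that the Fuchsian locus is maximal totally real and that the series is holomorphic, and concludes by the identity theorem.\medskip

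We need none of these steps, nor any classification of simple geodesics by their limiting laminations. The key observation is that the deck transformation responsible for the first self-intersection of a geodesic leaving $p$ is unique, and hence locally constant. This identifies all of the gaps at once (Proposition~\ref{prop:gaps}). One matrix computation gives their complex widths, and these telescope. M\"obius bands and pairs of pants differ in the computation only by the sign of a determinant. Besides textbook facts on hyperbolic surfaces, we use only the classical properties of quasiconformal maps stated in \S\ref{sec:qf}.

\begin{note}[Earlier work]
The closest arguments are for orientable surfaces.
\begin{itemize}
\item
Stopping a geodesic at its first self-intersection is a standard device; see the survey \cite{bridgemantan}. We use it in the form of the \emph{highest point of return} of Goodman-Strauss and Rieck \cite{gsr}, who also describe the ends of a gap as fixed points. They treat orientable surfaces with one cusp, and prove by separate geometric arguments that the ends of a gap are simple and that a highest return leads to a simple arc. Here both facts follow from local constancy, with no use of an orientation.
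\item
Summing gaps along a H\"older boundary map is an idea of Labourie--McShane \cite{labouriemcshane}. Kim--Kim--Tan \cite{kkt} apply it to quasifuchsian groups of orientable surfaces, quoting the classification of gaps.
\item
Lemma~\ref{lem:sparse} and its counting argument are due to Birman and Series \cite{birmanseries}. The correspondence in Lemma~\ref{lem:fat} appears in \cite{huang}, and the reading of summands as differences of fixed points goes back to \cite{bowditch,ams}. We include proofs of all three.
\end{itemize}
\end{note}

\begin{note}
The proof also yields the width formula of \cite{huang} (Proposition~\ref{prop:width}), and it applies verbatim to orientable $N$. We do not treat the further results of \cite{huang} on fibered $3$-manifolds or on representations containing orientation-reversing isometries of $\mathbb{H}^3$.
\end{note}

\section{Representations of $\pi_1(N)$}

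Identify $\pi_1(N)$ with its image $\Gamma\subset\mathrm{PGL}(2,\R)$ under the Fuchsian holonomy $\rho_0$. We write each $g\in\Gamma$ as a real matrix $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of determinant $\eps=\eps(g)=\pm1$. It acts on the upper half-plane $\mathbb{H}$ by $z\mapsto\frac{az+b}{cz+d}$, with $\bar z$ in place of $z$ when $\eps=-1$. We place a lift of $p$ at $\infty$, with stabilizer generated by $T=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. Shimizu's lemma says that $|c|\geq1$ for all $g\notin\langle T\rangle$.

Since $\Gamma$ acts freely on $\mathbb{H}$, no element has trace $0$, and every $g\neq1$ satisfies
\[
|\tr g|=\lambda+\eps\lambda^{-1}\quad\text{for a unique }\lambda\geq1 .
\]
The number $\lambda$ increases with $|\tr g|$, and equals $1$ exactly when $g$ is parabolic. We write $g^+$ for the attracting fixed point of $g$, or for its only fixed point if it is parabolic.

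\subsection{Quasifuchsian representations}\label{sec:qf}

Regard $\mathrm{PGL}(2,\R)$ as a subgroup of $\mathrm{PGL}(2,\C)=\mathrm{PSL}(2,\C)$. The resulting M\"obius action of $\Gamma$ on $\hat\C$ agrees on $\R\cup\{\infty\}$ with the action above.

\begin{dfn}[Quasifuchsian representation]\label{dfn:qf}
A representation $\rho:\Gamma\to\mathrm{PSL}(2,\C)$ is \emph{quasifuchsian} if there is a quasiconformal homeomorphism $f$ of $\hat\C$ such that $\rho(g)=f\circ g\circ f^{-1}$ for all $g\in\Gamma$.
\end{dfn}

After conjugating $\rho$, we may assume that $\rho(T)=T$, so that
\begin{equation}\label{eq:periodic}
f(\infty)=\infty\quad\text{and}\quad f(x+1)=f(x)+1 .
\end{equation}
We use two classical facts.
\begin{itemize}
\item
A quasiconformal homeomorphism of $\C$ is H\"older continuous on compact sets \cite[Chapter~II]{lehtovirtanen}.
\item
Scaling the Beltrami coefficient of $f$ by $t\in[0,1]$ gives a continuous path of quasifuchsian representations from $\rho_0$ to $\rho$ \cite{ahlforsbers}.
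\end{itemize}

\begin{note}
In \cite[\S2.1]{huang}, quasifuchsian representations are described as deformations of $\rho_0$ through discrete faithful (type-preserving) representations whose limit sets are quasicircles. This is the same class. Indeed, such groups are geometrically finite \cite{maskit}, and small type-preserving deformations of geometrically finite groups are induced by quasiconformal maps \cite{marden}.
\end{note}

\subsection{Complex lengths}\label{sec:lengths}

For $g\neq1$, represent $\rho(g)$ by a matrix of determinant $\eps(g)$. Its \emph{leading eigenvalue} $\lambda$ is the eigenvalue of larger modulus, or the double eigenvalue $\pm1$ if $g$ is parabolic.

\begin{dfn}[Complex length]
The \emph{complex length} $\ell_g(\rho)$ is the logarithm of $\lambda^2$ obtained by continuing the real logarithm at $\rho_0$ along a path of quasifuchsian representations.
\end{dfn}

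Thus cusps have length $0$. Otherwise $\rho(g)$ is conjugate to $z\mapsto\eps\lambda^2z$, so the real part of $\ell_g$ is the translation length, and the imaginary part is the rotation angle, less $\pi$ if $g$ is $1$-sided. This is the convention of \cite{huang}. We use one path for all $g$; the argument is valid whichever path is chosen.

\section{Simple geodesics and gaps}

This section concerns only the hyperbolic surface $N$. For $x\in\R$, let $\gamma_x$ be the geodesic on $N$ covered by the vertical line running from $\infty$ down to $x$. Set
\[
U:=\{x\in\R\mid\gamma_x\text{ is not simple}\},\qquad
\mathcal{P}:=\Gamma\infty-\{\infty\},\qquad
\mathcal{A}:=\mathcal{P}-U .
\]
Then $\mathcal{A}/\Z$ is the set of oriented simple geodesics with both ends at $p$.

\subsection{The classification of gaps}

\begin{dfn}[Returns]
We say that $g\in\Gamma$ \emph{returns $x$ at height $y>0$} if $g^{-1}(x+iy)=x+iy'$ for some $y'>y$.
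\end{dfn}

A point lies in $U$ exactly when some $g$ returns it, and such a $g$ cannot lie in $\langle T\rangle$.

\begin{lem}[Return heights]\label{lem:return}
Write $g\in\Gamma-\langle T\rangle$ with positive trace $\tau=\lambda+\eps\lambda^{-1}$. The points returned by $g$ form the open interval $I_g$ with endpoints $g\infty$ and
\begin{equation}\label{eq:side}
g^+=g\infty-\frac{\eps}{c\lambda}.
\end{equation}
Each $x\in I_g$ is returned at a single height $y_g(x)$. Extended by zero, $y_g$ is continuous on $\R$. Within $I_g$, the function $y_g^2$ vanishes to order one at $g\infty$ and, if $g$ is parabolic, to order two at $g^+$.
\end{lem}

\begin{proof}
Put $v:=\eps(a-cx)$ and $D:=v^2+c^2y^2$. For either sign of $\eps$ we have
\begin{equation}\label{eq:inverse}
g^{-1}(x+iy)=-\frac dc+\frac{v}{cD}+\frac{iy}{D}.
\end{equation}
Since $cx+d=\tau-\eps v$, the element $g$ returns $x$ at height $y$ if and only if
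\[
D<1\quad\text{and}\quad\tau=v\,(D^{-1}+\eps).
\]
These conditions force $0<v<1$. Fix such a $v$. As $y$ increases from $0$ and $D$ runs through $(v^2,1)$, the quantity $v(D^{-1}+\eps)$ decreases strictly from $v^{-1}+\eps v$ to $(1+\eps)v$, and the latter is less than $\tau$. So there is at most one solution $y$, and there is one exactly when $\tau<v^{-1}+\eps v$, that is, when $0<v<\lambda^{-1}$.

The value $v=0$ gives $x=a/c=g\infty$. The value $v=\lambda^{-1}$ gives $cx+d=\lambda$, which means that $x=g^+$; this proves \eqref{eq:side}. The remaining claims are read off from
\[
c^2y_g^2=\frac{v}{\tau-\eps v}-v^2 ,
\]
which vanishes at $v=0$ and $v=\lambda^{-1}$, and equals $v(1-v)^2/(2-v)$ for parabolic $g$.
\end{proof}

In particular, $U=\bigcup_gI_g$ is open. Now fix $r\in\mathcal{P}$. The elements sending $\infty$ to $r$ form a coset of $\langle T\rangle$, and we write them with a common first column in which $c>0$. Their traces form an arithmetic progression of step $c$ which avoids $0$. Let $g_r$ be the element with trace in $(0,c)$, so that $h_r:=g_rT^{-1}$ has trace in $(-c,0)$. By \eqref{eq:side}, applied after negating the matrices of negative trace, $I_{g_r}$ and $I_{h_r}$ lie on opposite sides of $r$, and every $I_g$ with $g\infty=r$ is contained in one of them.

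\begin{dfn}[Gaps]\label{dfn:gap}
For $r\in\mathcal{P}$, let $J_r$ be the open interval $I_{g_r}\cup\{r\}\cup I_{h_r}$, and call $I_{g_r}$ and $I_{h_r}$ its \emph{halves}. By \eqref{eq:side},
\[
J_r=(g_r^+,h_r^+)\ \text{ if }\eps(g_r)=1,\qquad
J_r=(h_r^+,g_r^+)\ \text{ if }\eps(g_r)=-1 .
\]
We call $J_r$ a \emph{gap} when $r\in\mathcal{A}$.
\end{dfn}

\begin{prop}[Classification of gaps]\label{prop:gaps}
The gaps $J_r$, $r\in\mathcal{A}$, are pairwise disjoint and cover $U$.
\end{prop}

\begin{proof}
Given a compact interval $X$ and $\delta>0$, only finitely many of the functions $y_g$ reach the value $\delta$ on $X$. Indeed, \eqref{eq:inverse} gives $yy'=y^2/D\leq c^{-2}\leq1$. So if $x\in X$ is returned at a height $y\geq\delta$, then both $x+iy$ and $g^{-1}(x+iy)$ lie in the compact set $X\times[\delta,\delta^{-1}]$, and $\Gamma$ acts properly discontinuously.

Hence every $x\in U$ has a highest return, at a point $z=x+iy$. \emph{Only one element realizes it.} If two elements $g\neq k$ did, then $g^{-1}z$ and $k^{-1}z$ would be distinct $\Gamma$-equivalent points vertically above $z$, and the lower of them would be a higher return. Call this unique element $k(x)$. Near any point of $U$ only finitely many of the continuous functions $y_g$ compete for the maximum, so $k(x)$ is locally constant on $U$.

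Let $V$ be a component of $U$, and let $k$ be the value of $k(x)$ on $V$. Then $V\subset I_k\subset U$, and therefore
\[
V=I_k .
\]
The endpoint $k^+$ does not lie in $\mathcal{P}$. Otherwise $k$ would be parabolic, and some $I_g$ with $g\infty=k^+$ would lie on the same side of $k^+$ as $I_k$. The orders of vanishing in Lemma~\ref{lem:return} would then give $y_g>y_k$ at points of $V$ near $k^+$, contrary to the choice of $k$.

Thus $V$ has exactly one endpoint in $\mathcal{P}$, namely $r=k\infty$. This endpoint is not in $U$, so $r\in\mathcal{A}$. Moreover $V$ lies in a half of $J_r$, and being a component of $U$, it equals that half. Conversely, if $r\in\mathcal{A}$, then each half of $J_r$ lies in a component of $U$ having $r$ as an endpoint, and so equals that component. The halves of the gaps are therefore the components of $U$, each occurring once. The proposition follows, as the points of $\mathcal{A}$ lie outside $U$.
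\end{proof}

\subsection{Fattening}

\begin{lem}[Labels of gaps]\label{lem:fat}
There is a two-to-one map from $\mathcal{A}/\Z$ onto $\mathcal{S}(N)$ such that the image $\{\alpha,\beta\}$ of $r$ consists of the curves represented by $g_r$ and $h_r$. In particular, $(-1)^{\alpha\cdot\beta}=\eps(g_r)$.
\end{lem}

\begin{proof}
Forgetting orientation maps $\mathcal{A}/\Z$ two-to-one onto the simple geodesics $\sigma$ from $p$ to $p$, or equivalently, onto the isotopy classes of essential simple arcs from $p$ to $p$. Let $Y$ be a regular neighborhood of the union of $\sigma$ and a small horodisc at $p$. It is a punctured disc with one band attached, and so is a pair of pants or a $1$-holed M\"obius band. No border of $Y$ bounds a disc, because $\sigma$ is essential and $\chi(N)<0$. Hence $Y$ straightens to an element of $\mathcal{S}(N)$, with the conventions of Note~\ref{note:conventions}. Every element of $\mathcal{S}(N)$ is a punctured disc with a band, and so arises in this way.

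Truncate $\sigma$ at the horocycle, and close it up along either of the two horocyclic arcs between its ends. This gives the curves $\alpha$ and $\beta$: the borders of $Y$ if the band is untwisted, and the two $1$-sided curves of $Y$ if it is twisted.

The subsurface determines $\sigma$. A pair of pants carries just one isotopy class of essential simple arcs from $p$ to $p$. In the twisted case, perturb $\alpha$ and $\beta$ to cross once, inside the band. They then bound a bigon punctured at $p$, and $\sigma$ consists of the two arcs joining $p$ to the corners of this bigon. Curves crossing once are in minimal position, so this configuration is isotopic to the one formed by the geodesics $\alpha$ and $\beta$.

Finally, let $\sigma=\gamma_r$ and $s:=g_r^{-1}\infty$. Then $r-s=\tr(g_r)/c\in(0,1)$ and $h_r^{-1}\infty=s+1$. For large $y$, consider the path running horizontally from $s+iy$ to $r+iy$, and then vertically down to $g_r(s+iy)$. It projects to a loop representing $g_r$. The analogous path from $s+1+iy$ represents $h_r$. Since $s<r<s+1$, these loops are the two closures of $\sigma$ described above.
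\end{proof}

\subsection{Sparsity of simple geodesics}

\begin{lem}[Birman--Series count]\label{lem:sparse}
For every compact interval $X\subset\R$ there is a polynomial $Q$ such that, when $X$ is cut into $2^n$ equal closed cells, at most $Q(n)$ cells meet $\R-U$.
\end{lem}

\begin{proof}
Fix an ideal triangulation of $N$ and lift it to $\mathbb{H}$. Remove disjoint cusp neighborhoods bounded by horocycles of length at most $1$, leaving a compact surface $N_0$. A simple complete geodesic meets these neighborhoods only by running straight along a cusp, because a semicircle reaching height $1$ crosses its translate by $1$. This applies to the edges, and to $\gamma_x$ for $x\in X-U$. So $\gamma_x$ enters $N_0$ at a fixed height, crosses edges only in $N_0$, and never comes back if it leaves $N_0$.

Discard the finitely many $x\in X$ whose vertical line is an edge. For the remaining $x\in X-U$, let $\Delta(x)$ be the lifted triangle which the vertical line occupies just below height $2^{-n}$. Before entering $\Delta(x)$, the geodesic travels a distance $O(n)$ in the compact set $N_0$. It therefore traces $O(n)$ disjoint chords of triangles of $N$. The first joins a vertex to the opposite side, and each of the others cuts off a corner. Record
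\begin{itemize}
\item the lifted triangle in which the vertical line starts (one of finitely many);
\item the number of chords cutting off each corner of each triangle of $N$;
\item the side on which the last chord ends, and the rank of its endpoint among the endpoints on that side.
\end{itemize}
As the chords are disjoint, this record determines their arrangement in each triangle. With the last endpoint omitted, the endpoints on the two sides of each edge are matched in order. The record thus determines the sequence of sides crossed, and hence $\Delta(x)$. So the number of triangles $\Delta(x)$ is bounded by a polynomial in $n$.

Fix one such triangle $\Delta$. If $\Delta(x)=\Delta$, then either $x$ is a vertex of $\Delta$, or $x+i2^{-n}$ lies in the part of $\Delta$ over $N_0$. That part has uniformly bounded hyperbolic diameter, so the points $x$ of the second kind lie within $O(2^{-n})$ of each other. Each $\Delta$ therefore accounts for a bounded number of cells.
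\end{proof}

\section{The identity for quasifuchsian representations}

Fix $\rho$ and $f$ as in \eqref{eq:periodic}. The \emph{width} of an interval $J=(x,x')$ is the complex number $w(J):=f(x')-f(x)$.

\subsection{The width formula}

\begin{lem}[Width of a gap]\label{lem:onegap}
If $r\in\mathcal{A}$ has image $\{\alpha,\beta\}\in\mathcal{S}(N)$, then
\[
w(J_r)=\left(e^{\frac12(\ell_\alpha(\rho)+\ell_\beta(\rho))}+(-1)^{\alpha\cdot\beta}\right)^{-1}.
\]
\end{lem}

\begin{proof}
Represent $\rho(g_r)$ and $\rho(h_r)$ by complex matrices of determinant $\eps=\eps(g_r)$:
\[
G=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
H=GT^{-1}=\begin{bmatrix}a&b-a\\c&d-c\end{bmatrix}.
\]
Here $c\neq0$, because $G\infty=f(r)\neq\infty$. Since $f$ is a conjugacy, $f(g_r^+)$ and $f(h_r^+)$ are the attracting (or parabolic) fixed points of $G$ and $H$. The leading eigenvalues of $G$ and $H$ are therefore $\lambda$ and $-\mu$, where
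\[
\lambda=cf(g_r^+)+d,\qquad-\mu=cf(h_r^+)+d-c .
\]
Comparing traces gives
\[
c=\tr G-\tr H=(\lambda+\mu)\,\frac{\lambda\mu+\eps}{\lambda\mu}.
\]
In particular $\lambda\mu+\eps\neq0$, and by Definition~\ref{dfn:gap},
\[
w(J_r)=\eps\left(f(h_r^+)-f(g_r^+)\right)
=\eps\left(1-\frac{\lambda+\mu}{c}\right)=\frac1{\lambda\mu+\eps}.
\]
By Lemma~\ref{lem:fat}, we have $\eps=(-1)^{\alpha\cdot\beta}$ and $\lambda\mu=\pm e^{\frac12(\ell_\alpha(\rho)+\ell_\beta(\rho))}$. The product $\lambda\mu$ does not depend on the sign of $G$, and varies continuously along the path from $\rho_0$ to $\rho$. It is positive at $\rho_0$, where $\tr g_r>0>\tr h_r$. So the sign is $+$.
\end{proof}

Let $E$ be the complement in $\R$ of the union of the gaps. It is closed and $T$-invariant. By Proposition~\ref{prop:gaps} it is disjoint from $U$, and the components of $\R-E$ are exactly the gaps. As gaps are bounded, $E$ is nonempty.

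\begin{prop}[Width formula]\label{prop:width}
For any $\xi<\eta$ in $E$,
\[
f(\eta)-f(\xi)=\sum_{r\in\mathcal{A}\cap(\xi,\eta)}w(J_r),
\]
and the series converges absolutely.
\end{prop}

\begin{proof}
Choose $C,\theta>0$ such that $|f(x)-f(x')|\leq C|x-x'|^\theta$ on $X=[\xi,\eta]$. Cut $X$ into cells of length $\delta_n=2^{-n}(\eta-\xi)$. By Lemma~\ref{lem:sparse}, at most $Q(n)$ cells meet $E$. Shrink each of these to the convex hull of its intersection with $E$. The complement in $X$ of the shrunken cells is a family $\mathcal{J}_n$ of at most $Q(n)$ gaps, which includes every gap in $X$ longer than $\delta_n$.

In particular, at most $Q(n)$ gaps in $X$ have length in $(\delta_n,\delta_{n-1}]$, and so
\[
\sum_{r\in\mathcal{A}\cap(\xi,\eta)}|w(J_r)|\leq C\sum_{n\geq1}Q(n)\,\delta_{n-1}^{\theta}<\infty .
\]
The increments of $f$ over the shrunken cells and over the members of $\mathcal{J}_n$ add up to $f(\eta)-f(\xi)$. Hence
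\[
\Bigl|f(\eta)-f(\xi)-\sum_{J\in\mathcal{J}_n}w(J)\Bigr|\leq C\,Q(n)\,\delta_n^{\theta}\longrightarrow0 .
\]
Each gap in $X$ belongs to $\mathcal{J}_n$ for all large $n$, so the finite sums tend to the full series.
\end{proof}

\subsection{Proof of the identity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $\xi\in E$ and apply Proposition~\ref{prop:width} with $\eta=\xi+1$. The set $\mathcal{A}\cap(\xi,\xi+1)$ contains one representative of each element of $\mathcal{A}/\Z$. By \eqref{eq:periodic} and Lemmas~\ref{lem:fat} and~\ref{lem:onegap},
\[
1=f(\xi+1)-f(\xi)
=2\sum_{\{\alpha,\beta\}\in\mathcal{S}(N)}
\left(e^{\frac12(\ell_\alpha(\rho)+\ell_\beta(\rho))}+(-1)^{\alpha\cdot\beta}\right)^{-1},
\]
and the convergence is absolute.
\end{proof}

\begin{note}
Taking $f$ to be the identity gives the cusped form of Norbury's identity, without passing through bordered surfaces.
\end{note}

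\end{document}
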